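# On the return to free-streaming after resonant neutrino self-interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light mediator makes neutrino self-interactions ($\nu$SI) resonant in the early Universe, and cosmological analyses model this with momentum-averaged damping rates. In this Letter, we obtain the strong-coupling limit of the momentum-dependent linearized Boltzmann equation, with Fermi–Dirac statistics and no thermal or relaxation-time approximation. Let $K$ be the mediator width in Hubble units at $T_\nu=m_\varphi$. We prove two results. (i) Neutrinos decouple in order of increasing momentum, with the median at $m_\varphi/T_\nu\simeq4.4\sqrt{\ln K}$, whereas averaged rates give $m_\varphi/T_\nu\sim\ln K$. (ii) The limit obeys closed Boltzmann hierarchy equations (BHEs) that contain no damping rates, with an error $O(\sqrt{\ln\ln K/\ln K})$. A further bound, valid at every coupling, shows that the averaged rate already fails inside the physical parameter space. We also show that a thermal neutrino background with negligible depletion implies $\Delta N_{\rm eff}\ge0.117$, so it cannot be combined with the recently proposed $\Delta N_{\rm eff}\approx0$.

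***Introduction.***— The cosmic microwave background (CMB) is sensitive to whether neutrinos free-stream at redshifts between about $2\times10^3$ and $10^5$ [1], which makes it a probe of $\nu$SI [2]. For a heavy mediator, the collision term is usually replaced by one damping rate per multipole [3]. This replacement has been tested against the momentum-dependent equations [4], and its coefficients are known analytically [5].

A mediator lighter than an MeV goes on shell after weak decoupling [6]. This case has been studied through decays and inverse decays [7,8] and through resonant scattering [9]. Most recently, Pérez-Castro *et al.* [10] identified a broad region of parameter space, their region (ii), where the resonance is the only relevant process. They describe it with an effective relaxation-time approximation (RTA). They also argue that the background is unchanged there and that $\Delta N_{\rm eff}\approx0$, in place of the earlier value $0.12$ [11].

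The hierarchies of Refs. [7–10] all damp every neutrino momentum at the same rate. Work on refining such rates has concentrated on a relativistic parent particle [12]. For the different process $\nu_H\leftrightarrow\nu_l\varphi$, Hannestad and Tram have now solved the momentum-dependent equations numerically and calibrated an accurate RTA on them [13]. We know of no corresponding solution for $\nu\nu\to\varphi\to\nu\nu$, where free-streaming resumes at $T_\nu\ll m_\varphi$.

In this Letter, we solve that problem analytically at strong coupling. The momentum-dependent scattering rate that we use is known [14], and resonances are known to spoil thermal averages in dark matter freeze-out [15]. The new results are the decoupling law, the closed BHEs and the error bounds.

***Cosmology with a narrow resonance.***— We take the model of Ref. [10]: three effectively massless Majorana neutrinos with a universal coupling $g$ to a real (pseudo)scalar of width $\Gamma_\varphi=3g^2m_\varphi/16\pi$. During radiation domination we define

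$$x=\frac{m_\varphi}{T_\nu},\qquad q=\frac{p}{T_\nu},\qquad \frac{\Gamma_\varphi}{H}=Kx^2,\qquad K\simeq1.2\times10^{20}\,g^2\,\frac{\rm MeV}{m_\varphi}.\tag{1}$$

Region (ii) starts at $g\simeq1.1\times10^{-9}(m_\varphi/{\rm MeV})^{1/2}$, or $K\simeq150$. It extends beyond $K=10^{10}$ for sub-keV mediators, so large $K$ is its natural limit.

We use the narrow-width collision term. It vanishes on $f_0=(e^q/z+1)^{-1}$ with $T_\nu\propto1/a$, and we allow any constant fugacity $0<z\le1$. The scalar population can be neglected at decoupling, since its equilibrium energy fraction is below $10^{-3}$ for $x\ge10$. Numerical values below are for $z=1$.

Writing $f=f_0+W\chi$ with $W=f_0(1-f_0)$, the first-order equation is

$$\dot\chi+ik\mu\chi=qS-\mathcal C\chi .\tag{2}$$

Dots denote derivatives in conformal time $\eta$, and $\mu=\hat k\cdot\hat q$. Multipoles are defined by $\chi=\sum_\ell(-i)^\ell(2\ell+1)\chi_\ell P_\ell(\mu)$. The nonzero metric sources [16] are $S_0=\dot\phi$ and $S_1=k\psi/3$ in the conformal Newtonian gauge, or $S_0=-\dot h/6$ and $S_2=(\dot h+6\dot{\tilde\eta})/15$ in the synchronous gauge. Gravity couples to the energy-weighted multipoles

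$$\mathcal F_\ell=\frac4M\int_0^\infty dq\,q^3W\chi_\ell,\qquad M=\int_0^\infty dq\,q^4W .\tag{3}$$

We use the norm $\|\chi\|^2=\int d^3q\,W|\chi|^2/4\pi$ and its inner product $(\cdot,\cdot)$.

Two neutrinos can reach the resonance only if $4qq'\ge x^2$. The diagonal part of $\mathcal C$ is therefore $a\gamma(q)$, with [14]

$$\gamma(q)=\frac{\Gamma_\varphi x}{3q^2}\ln\frac{1+ze^{-\omega}}{1-z^2e^{-\omega-q}},\qquad \omega=\frac{x^2}{4q}.\tag{4}$$

A scattering rate need not be a damping rate, because gain terms can cancel it. In Sec. S1 of the Supplemental Material (SuM) we bound the full operator, gain terms included, on both sides:

$$5\int dq\,q^2W\,a\gamma_-|\chi_2|^2\ \le\ (\chi,\mathcal C\chi)\ \le\ 2(\chi,a\gamma\chi).\tag{5}$$

Here $\gamma_-(q)$ is an explicit integral, and $\gamma_-\simeq24\gamma/\omega^2$ for $\omega\gg\max(1,q)$. At low temperature, gain terms can thus change the quadrupole damping by powers of $\omega$, but they cannot change the exponent $e^{-x^2/4q}$.

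***Momentum-dependent decoupling.***— The optical depth that remains after a given $x\gg1$ is

$$\tau(q,x)=\int_x^\infty\frac{\gamma}{H}\frac{dx'}{x'}\simeq\frac{4K}{3\sqrt q}\,z(1+ze^{-q})\,\Gamma(3/2,\omega),\qquad\omega\gg1,\tag{6}$$

where $\Gamma(s,\omega)$ is the incomplete gamma function. It equals one at $\omega=\ln K+O(\ln\ln K)$, that is, at $x\simeq2\sqrt{q\ln K}$. A temperature perturbation enters Eq. (3) with weight $q^4W$, whose median is $q=4.80$. The median decoupling epoch is therefore

$$x_{1/2}\simeq4.4\sqrt{\ln K}.\tag{7}$$

A momentum average behaves differently. The product $e^{-q}\gamma(q)$ peaks at $q=x/2$, where it is of order $e^{-x}$. The average is then set by rare energetic neutrinos that keep scattering after the others have stopped. The RTA rate of Ref. [10] gives

$$\tau_{\rm RTA}\simeq\frac{\sqrt{2\pi}}{9\zeta(3)}\,K\,x^{5/2}e^{-x}\left(1+\frac{23}{8x}\right),\tag{8}$$

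and hence $x_{\rm RTA}=\ln K+O(\ln\ln K)$. The multipole-dependent rates of Refs. [8,10] have the same exponential factor.

**Table I.** Roots of $\tau(4.80,x_{1/2})=1$ and $\tau_{\rm RTA}(x_{\rm RTA})=1$, from Eqs. (6) and (8).

| $K$ | $150$ | $10^4$ | $10^6$ | $10^8$ | $10^{10}$ |
|---|---|---|---|---|---|
| $x_{1/2}$ | 10.2 | 13.8 | 16.8 | 19.3 | 21.5 |
| $x_{\rm RTA}$ | 9.4 | 14.6 | 20.0 | 25.1 | 30.2 |
| $\omega_*=x_{1/2}^2/(4\times4.80)$ | 5.5 | 9.9 | 14.7 | 19.4 | 24.1 |

***Boltzmann hierarchy at strong coupling.***— Set $L=\ln K$ and choose any $\omega_*\in[L,L+\ln L]$, for instance the value in Table I. We define a moving momentum threshold, and the fraction of the weight that lies above it:

$$q_*(\eta)=\frac{x^2}{4\omega_*}=:\left(\frac{\eta}{\eta_d}\right)^2,\qquad X(\eta)=\frac1M\int_{q_*}^\infty dq\,q^4W .\tag{9}$$

As $K\to\infty$, neutrinos above $q_*$ form a perfect fluid and those below it free-stream. The fluid multipoles obey

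$$\dot{\mathcal G}_0=-k\mathcal G_1+4S_0,\qquad \dot{\mathcal G}_1=\frac k3\mathcal G_0+4S_1,\tag{10}$$

and the multipoles of the whole neutrino gas obey

$$\boxed{\ \dot{\mathcal F}_\ell+\frac{k}{2\ell+1}\big[(\ell+1)\mathcal F_{\ell+1}-\ell\mathcal F_{\ell-1}\big]-4S_\ell=-X(\eta)\left(\frac{2k}{5}\mathcal G_1+4S_2\right)\delta_{\ell2}.\ }\tag{11}$$

These BHEs have no stiff terms. The mass and the coupling enter only through $m_\varphi/\sqrt{\omega_*}$.

We prove the following two statements (Secs. S2 and S3 of the SuM).

1. *Convergence.* Fix $z$ and $Y>0$, and let $k\eta_d$ and $\eta_d|S_\ell|$ be bounded independently of $K$. Start at any $\eta_0$ with $x(\eta_0)\ge1$, from bounded adiabatic fluid data $\chi=q(\mathcal G_0-3i\mu\mathcal G_1)/4$. Let $\mathcal F_\ell^{\rm ex}$ be the multipoles of the exact solution of Eq. (2), and let $\mathcal F_\ell$ solve Eqs. (10) and (11) with the same data. For sufficiently large $K$,
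$$\sup_{\eta_0\le\eta\le Y\eta_d}\ \sum_\ell(2\ell+1)\,|\mathcal F^{\rm ex}_\ell-\mathcal F_\ell|^2\le C\,\frac{\ln\ln K}{\ln K},\tag{12}$$
where $C$ is independent of $K$ and $\eta_0$.

2. *Finite coupling.* Let $\chi=q\Theta(\mu)$ at a time $\eta_1$, with $\Theta$ square integrable, and evolve Eq. (2) with $S=0$. Denote the collisionless solution by $\mathcal F_\ell^{\rm free}$. For every $K$, every $k$ and every $\eta\ge\eta_1$,
$$\sum_\ell(2\ell+1)|\mathcal F^{\rm ex}_\ell-\mathcal F^{\rm free}_\ell|^2\le(3\varpi)^2\sum_\ell(2\ell+1)|\mathcal F_\ell(\eta_1)|^2,\tag{13}$$
where
$$\varpi=\frac1M\int_0^\infty dq\,q^4W\min\{1,\tau(q,x(\eta_1))\}.$$
The metric source has the form $qS(\mu)$, so this bounds the Green function through which neutrinos respond to gravity.

Statement 1 shows that averaged rates have the wrong limit. At fixed $\eta/\eta_d$ they exceed $H$ by a factor $K^{1-o(1)}$, so they predict a perfect fluid, which is the case $X\equiv1$. The exact solution instead releases the finite fraction $1-X$.

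Statement 2 shows that the failure occurs at physical couplings. Take $K=10^{10}$, which is $g\simeq1.6\times10^{-7}$ for $m_\varphi=300$ eV. At $x=28$ we find $\varpi<0.122$. A long-wavelength quadrupole created at that time keeps at least $63\%$ of its amplitude. Equation (8) gives $\tau_{\rm RTA}>7$ there, so the RTA leaves less than $0.1\%$.

***Background evolution.***— The results above hold for any final temperature and fugacity. These two quantities are fixed at $x=O(1)$, where the scalars cannot be eliminated. Each resonant scattering holds a neutrino pair in a massive state for a proper time of order $1/\Gamma_\varphi$, and scatterings occur at a rate proportional to $\Gamma_\varphi$. The product is independent of $g$, as is familiar from the statistical mechanics of narrow resonances [17]. The pair redshifts more slowly while it is massive, which raises $N_{\rm eff}$ [11,18].

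This argument gives an inequality that does not assume thermalization. Consider the full homogeneous equations for $\varphi\leftrightarrow\nu\nu$ with quantum statistics, starting from standard neutrinos and no scalars at $x\to0$. Let $d\le1$ be the largest fractional depletion of any neutrino mode at any time. In Sec. S4 of the SuM we prove

$$\Delta N_{\rm eff}\ \ge\ 0.117\,(1-d)^2-\frac{d}{K}.\tag{14}$$

An unchanged background and $\Delta N_{\rm eff}\approx0$ are therefore incompatible throughout region (ii).

Reference [10] infers suppressed scalar production from the small quadrupole damping rate at $T_\nu\gg m_\varphi$. That rate is small because gain and loss terms nearly cancel in collinear reactions [12]. The production rate contains no such cancellation. Equation (14) is consistent with the value $0.12$ of Ref. [11].

***Outlook for resonant neutrino self-interactions.***— The new law changes the relation between decoupling time and coupling. Decoupling at $x=20$ requires $K\simeq10^6$ in the RTA, but $K\simeq4\times10^8$ according to Eq. (6). The required $g$ is about twenty times larger.

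It also moves the edge of the cosmic window. The median neutrino is still scattering at redshift $10^5$ if $m_\varphi\lesssim17\,x_{1/2}$ eV. For $K=10^{10}$ this gives $360$ eV, against $510$ eV in the RTA.

The transition is broad. Each momentum follows the instantaneous-decoupling model of Ref. [19], with its own release time $\eta_d\sqrt q$. The fraction $X$ falls from $0.84$ to $0.16$ while the scale factor grows by a factor $1.55$, independently of $K$. In the RTA, the width in $\ln a$ shrinks as $1/\ln K$. Gradual and sudden decoupling are known to give different acoustic phase shifts [20].

We have not computed CMB spectra or evaluated the constant in Eq. (12), and the proved convergence is only logarithmic. Our finite-coupling statements rest on Eqs. (5), (6) and (13). Near $K=150$ the two decoupling epochs in Table I agree within $10\%$, so we do not claim to revise bounds obtained at such couplings. Neutrino masses and the initial onset of scattering at $T_\nu\gtrsim m_\varphi$ lie outside Eq. (11).

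***Summary and conclusions.***— We have derived the strong-coupling limit of resonant $\nu$SI from the momentum-dependent Boltzmann equation. Free-streaming resumes at $m_\varphi/T_\nu\propto\sqrt{\ln K}$, and its time profile is fixed by the Fermi–Dirac spectrum. Equations (10) and (11) replace the averaged damping rates in this limit, and they add only two variables to the collisionless hierarchy. The background cannot remain both undepleted and free of extra radiation.

**References**

1. P. Taule, M. Escudero and M. Garny, Phys. Rev. D **106**, 063539 (2022).
2. J. M. Berryman *et al.*, Phys. Dark Univ. **42**, 101267 (2023).
3. F.-Y. Cyr-Racine and K. Sigurdson, Phys. Rev. D **90**, 123533 (2014); C. D. Kreisch, F.-Y. Cyr-Racine and O. Doré, Phys. Rev. D **101**, 123505 (2020).
4. I. M. Oldengott, T. Tram, C. Rampf and Y. Y. Y. Wong, JCAP **11** (2017) 027.
5. J. K. Mogensen, S. Hannestad and T. Tram, arXiv:2606.03395.
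6. Z. Chacko, L. J. Hall, T. Okui and S. J. Oliver, Phys. Rev. D **70**, 085008 (2004).
7. M. Escudero and S. J. Witte, Eur. Phys. J. C **80**, 294 (2020).
8. S. Sandner, M. Escudero and S. J. Witte, Eur. Phys. J. C **83**, 709 (2023).
9. J. Venzor, G. Garcia-Arroyo, J. De-Santiago and A. Pérez-Lorenzana, Phys. Rev. D **108**, 043536 (2023); H. E. Noriega *et al.*, Phys. Rev. D **112**, 063509 (2025).
10. I. Pérez-Castro, J. Venzor, J. De-Santiago, P. Roig and A. Pérez-Lorenzana, *On the cosmic window for neutrino self-interactions*, arXiv:2611.24674.
11. M. Escudero Abenza, JCAP **05** (2020) 048.
12. G. Barenboim *et al.*, JCAP **03** (2021) 087; J. Z. Chen, I. M. Oldengott, G. Pierobon and Y. Y. Y. Wong, Eur. Phys. J. C **82**, 640 (2022).
13. S. Hannestad and T. Tram, arXiv:2612.22228.
14. H. A. Weldon, Phys. Rev. D **28**, 2007 (1983); A. de Gouvêa, M. Sen, W. Tangarife and Y. Zhang, Phys. Rev. Lett. **124**, 081802 (2020); I. R. Wang, X.-J. Xu and B. Zhou, Phys. Rev. Lett. **135**, 181002 (2025).
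15. T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, arXiv:1706.07433.
16. C.-P. Ma and E. Bertschinger, Astrophys. J. **455**, 7 (1995).
17. R. F. Dashen and R. Rajaraman, Phys. Rev. D **10**, 694 (1974).
18. S.-P. Li and X.-J. Xu, JHEP **10** (2023) 012.
19. G. Choi, C.-T. Chiang and M. LoVerde, arXiv:1804.10180.
20. G. Montefalcone *et al.*, Phys. Rev. D **113**, 023540 (2026).
21. P. Arnold, G. D. Moore and L. G. Yaffe, JHEP **11** (2000) 001.
22. H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

---

# Supplemental Material

## S1. The resonant collision operator

### S1.1 Quadratic form

We write the linearized collision term as a quadratic form, as is standard in transport theory [21]. Neutrinos with momenta $\mathbf q$ and $\mathbf q'$ form a scalar with momentum $\mathbf P=\mathbf q+\mathbf q'$ and energy $\varepsilon=q+q'=\sqrt{P^2+x^2}$. Let $\theta_{12}$ be the angle between $\mathbf q$ and $\mathbf q'$, and $\theta_{13}$ the angle between $\mathbf q$ and $\mathbf P$. Then

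$$u:=\frac{x^2}{4qq'}=\sin^2\frac{\theta_{12}}2,\qquad \sin\theta_{13}=\frac{q'}{P}\sin\theta_{12}.\tag{S1}$$

An isotropic decay gives a daughter energy that is uniform on $[(\varepsilon-P)/2,(\varepsilon+P)/2]$. Since $P\,dP=\varepsilon\,d\varepsilon$,

$$\int\frac{d^3P}{4\pi\varepsilon}\langle\,\cdot\,\rangle_{\rm dec}=\iint dq\,dq'\,\langle\,\cdot\,\rangle.\tag{S2}$$

Here $\langle\cdot\rangle_{\rm dec}$ averages over decay directions in the scalar rest frame, and $\langle\cdot\rangle$ averages over rigid rotations of the three momenta. The double integral always runs over $4qq'\ge x^2$.

Let $F$ be the scalar occupation, and let primes denote evaluation at $\mathbf q'$. Define

$$J=ff'(1+F)-F(1-f)(1-f').\tag{S3}$$

With six neutrino states, the collision terms satisfy

$$6\int\frac{d^3q}{4\pi}\,h\,\dot f_{\rm coll}+\int\frac{d^3P}{4\pi}\,c\,\dot F_{\rm coll}=a\Gamma_\varphi x\iint dq\,dq'\,\langle J\,(c-h-h')\rangle\tag{S4}$$

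for arbitrary test functions $h(\mathbf q)$ and $c(\mathbf P)$.

Put $F=F_0+F_0(1+F_0)\chi_\varphi$ with $F_0=(e^\varepsilon/z^2-1)^{-1}$. To first order,

$$J=G\,(\chi+\chi'-\chi_\varphi),\qquad G=F_0(1-f_0)(1-f_0')=W(q)\,(f_0'+F_0).\tag{S5}$$

The last equality follows from detailed balance.

Resonant scattering is obtained by eliminating the intermediate scalar through $\langle J\rangle_{\rm dec}=0$. This makes $\chi_\varphi(\mathbf P)$ the $G$-weighted mean of $\chi+\chi'$ at fixed $\mathbf P$. By Eq. (S4), $\mathcal C$ is then self-adjoint, with

$$\mathcal D[\chi]:=(\chi,\mathcal C\chi)=\frac{a\Gamma_\varphi x}{6}\min_c\iint dq\,dq'\,G\,\big\langle|\chi+\chi'-c(\mathbf P)|^2\big\rangle .\tag{S6}$$

In particular, $\mathcal C\ge0$, and $\mathcal C$ annihilates $1$, $q$ and $\mathbf q$.

Equation (S6) corresponds to the in-medium width $b\Gamma_\varphi$ in the propagator, where $b=\langle1-f_0-f_0'\rangle_{\rm dec}$. Using the vacuum width instead, as in Ref. [10], multiplies the integrand by $b$. For $z\le1$ and $x\ge1$,

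$$1\ge 1-f_0-f_0'\ge\tfrac12\left[\tanh(q/2)+\tanh(q'/2)\right]\ge\tfrac12\tanh(x/2)>\tfrac15 .$$

That choice preserves our upper bound and weakens our lower bound by at most a factor of five. Statements 1 and 2 therefore hold for both prescriptions.

### S1.2 Upper and lower bounds

For the upper bound, set $c=0$ in Eq. (S6) and use $|\chi+\chi'|^2\le2|\chi|^2+2|\chi'|^2$. Symmetry in $q\leftrightarrow q'$ and Eq. (S5) give

$$\mathcal D[\chi]\le2(\chi,a\gamma\chi),\qquad \gamma=\frac{\Gamma_\varphi x}{3q^2}\int_\omega^\infty dq'\,(f_0'+F_0).\tag{S7}$$

The integral gives Eq. (4). Since $\gamma$ is bounded in $q$ at each $x>0$, the operator $\mathcal C$ is bounded and Eq. (2) has a unique solution.

For the lower bound, note that different multipoles are orthogonal under the rotation average. We may therefore keep only $\ell=2$. The minimizing $c$ is axisymmetric about $\hat k$. By the addition theorem, the $\ell=2$ part of the average in Eq. (S6) is $5\mathcal Q$, where

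$$\mathcal Q=\sum_{i,j=1}^3h_i^*h_jP_2(\cos\theta_{ij}),\qquad (h_1,h_2,h_3)=\big(\chi_2(q),\chi_2(q'),-c_2(P)\big).$$

The three momenta lie in a plane. Let $\alpha_j$ be their angles in that plane, and put $t_j=e^{2i\alpha_j}$ and $s_n=\sum_jh_jt_j^n$. Since $P_2(\cos\theta)=\frac14+\frac34\cos2\theta$,

$$\mathcal Q=\tfrac38|s_1|^2+\tfrac14|s_0|^2+\tfrac38|s_{-1}|^2 .$$

The following combination eliminates $h_2$ and $h_3$:

$$s_1-(t_2+t_3)s_0+t_2t_3s_{-1}=h_1t_1^{-1}(t_1-t_2)(t_1-t_3).$$

The squared modulus of the right side is $16|h_1|^2\sin^2\theta_{12}\sin^2\theta_{13}$. By Cauchy–Schwarz, that of the left side is at most $(\frac83+16+\frac83)\mathcal Q$. Using Eq. (S1),

$$\mathcal Q\ge\tfrac34\sin^2\theta_{12}\sin^2\theta_{13}\,|\chi_2(q)|^2=12u^2(1-u)^2\frac{q'^2}{P^2}\,|\chi_2(q)|^2 .$$

Writing Eq. (S6) as twice the integral over $q'\ge q$ gives the lower bound in Eq. (5), with

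$$\gamma_-(q)=\frac{\Gamma_\varphi x}{3q^2}\int_{\max(q,\omega)}^\infty dq'\,(f_0'+F_0)\,12u^2(1-u)^2\frac{q'^2}{P^2}.\tag{S8}$$

For large $\omega$ at fixed $q$, set $q'=\omega+t$. Then $1-u\simeq t/\omega$, $P\simeq q'$ and $f_0'+F_0\propto e^{-t}$, so $\gamma_-/\gamma\simeq24/\omega^2$.

## S2. The strong-coupling limit

We construct the limiting distribution and bound its distance from the exact one. This is a linear version of the relative-entropy method for hydrodynamic limits [22].

In this section time is $y=\eta/\eta_d$, so that $x=2\sqrt{\omega_*}\,y$ and $q_*=y^2$. We absorb $\eta_d$ into $k$, $S$ and $\mathcal C$, and write $\hat\gamma=\eta_da\gamma$ and $\hat\gamma_-=\eta_da\gamma_-$. Because $aH=1/\eta$,

$$\eta_d\,a\Gamma_\varphi x=2\sqrt{\omega_*}\,Kx^2.\tag{S9}$$

The constants $C$ and $c_0>0$ depend only on the quantities fixed in statement 1.

### S2.1 The limiting distribution

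Let $\Theta_f=(\mathcal G_0-3i\mu\mathcal G_1)/4$. Equations (10) and $\mu^2=(1+2P_2)/3$ imply

$$\dot\Theta_f+ik\mu\Theta_f-S=\tfrac54\Sigma P_2(\mu),\qquad\Sigma=\tfrac25k\mathcal G_1+4S_2 .$$

They also imply $|\Sigma|\le C$ for $y\le Y$. With $y_q=\max(y_0,\sqrt q)$, define $\chi_\infty=q(\Theta_f+\vartheta)$, where $\vartheta=0$ for $y\le y_q$ and

$$\vartheta=-\tfrac54P_2(\mu)\int_{y_q}^ydy'\,\Sigma(y')\,e^{-ik\mu(y-y')}\qquad(y>y_q).$$

Then

$$\dot\chi_\infty+ik\mu\chi_\infty-qS=r,\qquad r=\tfrac54\,q\,\Sigma P_2(\mu)\,\mathbf 1_{q>y^2}.\tag{S10}$$

The only multipole of $r$ is $r_2=-q\Sigma\,\mathbf 1_{q>y^2}/4$. Applying Eq. (3) to Eq. (S10) gives exactly Eq. (11).

### S2.2 Momenta below the threshold

Since $\mathcal C$ annihilates $q\Theta_f$, we have $\mathcal D[\chi_\infty]=\mathcal D[q\vartheta]$. On the support of $\vartheta$, write $q=y^2(1-s)$ with $0<s<1$. There

$$|\vartheta|\le C(y-\sqrt q)\le Cys,\qquad \omega=\frac{\omega_*}{1-s}\ge L(1+s).$$

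Because $\omega+q\ge x\ge1$, the logarithm in Eq. (4) is at most $3e^{-\omega}$. Equation (S9) then gives $q^2\hat\gamma\le CL^{3/2}e^{-Ls}$. Since $q^2W$ is bounded, Eq. (S7) yields

$$\mathcal D[\chi_\infty]\le CL^{3/2}\int_0^1ds\,s^2e^{-Ls}\le CL^{-3/2}.\tag{S11}$$

### S2.3 Momenta above the threshold

Define

$$\Lambda=L-4\ln L,\qquad q_+=\frac{x^2}{4\Lambda},\qquad Q=2\ln L,\qquad I=[q_+,Q].$$

For large $L$ we have $y^2<q_+<Q<\Lambda$ and $\Lambda+2<L$. For $q\in I$, keep only the partners $q'\in[\Lambda+1,\Lambda+2]$ in Eq. (S8). They satisfy

$$1-u\ge\frac1L,\qquad u\ge\frac1{4QL},\qquad \frac{q'}{P}\ge\frac12,\qquad f_0'\ge\frac z2e^{-\Lambda-2}.$$

One of $u$ and $1-u$ is at least $1/2$, so $u(1-u)\ge1/(8QL)$. Using Eq. (S9), $x\ge1$ and $Ke^{-\Lambda}=L^4$, we find for large $L$

$$\hat\gamma_-(q)\ge c_0\frac{Ke^{-\Lambda}}{Q^4L^2}=c_0\frac{L^2}{Q^4}\ge L,\qquad q\in I.$$

Let $r_I=r\mathbf 1_I$. It is a pure quadrupole, so the lower bound in Eq. (5) gives, for any function $\delta$,

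$$2|(\delta,r_I)|\le2\|r\|\sqrt{\mathcal D[\delta]/L}\le\mathcal D[\delta]+C/L .\tag{S12}$$

The rest of $r$ lies on $[y^2,q_+]$ and $[Q,\infty)$. The first interval has length $y^2(\omega_*/\Lambda-1)\le C\ln L/L$. Hence

$$\|r-r_I\|^2\le C\left(\frac{\ln L}{L}+Q^4e^{-Q}\right)\le C\frac{\ln L}{L}.\tag{S13}$$

### S2.4 Error estimate

The difference $\delta=\chi-\chi_\infty$ vanishes initially. By Eqs. (2) and (S10), it obeys

$$\dot\delta+ik\mu\delta=-\mathcal C\delta-\mathcal C\chi_\infty-r .$$

The streaming term conserves the norm. Positivity of $\mathcal C$ gives $2|(\delta,\mathcal C\chi_\infty)|\le\mathcal D[\delta]+\mathcal D[\chi_\infty]$. With Eqs. (S11)–(S13),

$$\frac{d\|\delta\|^2}{dy}\le-\mathcal D[\delta]+\mathcal D[\chi_\infty]+2|(\delta,r_I)|+\|\delta\|^2+\|r-r_I\|^2\le\|\delta\|^2+C\frac{\ln L}{L}.$$

Grönwall's inequality gives $\|\delta\|^2\le C\ln L/L$ for $y\le Y$. Finally, Cauchy–Schwarz in Eq. (3) gives

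$$\sum_\ell(2\ell+1)|\mathcal F_\ell^{\rm ex}-\mathcal F_\ell|^2\le\frac{16}{M}\|\delta\|^2,$$

which proves Eq. (12).

Two extensions follow because the source-free evolution never increases the norm. First, a departure from fluid initial data adds at most its own norm to $\|\delta\|$. Second, a difference $\Delta S$ between the two metric sources adds at most $\int dy\,\|q\Delta S\|$. If the metric depends on the multipoles through a bounded causal linear map, another application of Grönwall's inequality gives Eq. (12) for the coupled system.

## S3. Finite coupling

### S3.1 Distance from free-streaming

Remove the streaming phase by writing $\chi=e^{-ik\mu(\eta-\eta_1)}\tilde\chi$. This phase commutes with $\gamma(q)$, so the transformed collision operator still satisfies $0\le\tilde{\mathcal C}\le2a\gamma$. Let $\tilde{\mathcal D}$ be its quadratic form, and let $U$ be the evolution from $\eta_1$ to $\eta$. Then $\|U\|\le1$. The adjoint $U^\dagger$ is generated by the same operators in reverse order, so it obeys the same estimates as $U$.

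Take two unit vectors $v=q\Theta(\mu)$ and $w=q\Theta'(\mu)$. Split each into its parts on $\{\tau\le1\}$ and $\{\tau>1\}$, labeled $<$ and $>$, where $\tau=\tau(q,x(\eta_1))$. The numbers

$$A=(v_<,\tau v_<),\qquad B=\|v_>\|^2$$

take the same values for $w$, and $A+B=\varpi$. Equation (S7) gives $\int d\eta\,\tilde{\mathcal D}[v_<]\le2A$, and likewise for $w_<$.

The difference $\delta=(U-1)v_<$ satisfies

$$\frac{d\|\delta\|^2}{d\eta}=\tilde{\mathcal D}[v_<]-\tilde{\mathcal D}[Uv_<]-\tilde{\mathcal D}[\delta]\le\tfrac12\tilde{\mathcal D}[v_<].$$

The last step uses $\tilde{\mathcal D}[v_<]\le2\tilde{\mathcal D}[Uv_<]+2\tilde{\mathcal D}[\delta]$. Integrating the equality and the inequality gives, respectively,

$$\int d\eta\,\tilde{\mathcal D}[Uv_<]\le2A,\qquad\|(U-1)v_<\|^2\le A .$$

In the same way, $\|(U^\dagger-1)w_<\|^2\le A$.

We now bound the four parts of $(w,(U-1)v)$. Cauchy–Schwarz gives

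$$|(w_<,(U-1)v_<)|=\left|\int d\eta\,(w_<,\tilde{\mathcal C}Uv_<)\right|\le2A .$$

Each mixed part is at most $\sqrt{AB}$, and $|(w_>,(U-1)v_>)|\le2B$. Therefore

$$|(w,(U-1)v)|\le2A+2B+2\sqrt{AB}\le3\varpi .$$

Taking the supremum over $\Theta'$ proves Eq. (13).

### S3.2 Optical depths and quoted values

Inserting Eq. (4) into Eq. (6) and setting $s=x'^2/4q$ gives the exact expression

$$\tau=\frac{4K}{3\sqrt q}\int_\omega^\infty ds\,\sqrt s\,\ln\frac{1+ze^{-s}}{1-z^2e^{-s-q}}.\tag{S14}$$

Expanding the logarithm gives the approximation in Eq. (6).

We now set $z=1$. Then $M=7\pi^4/30$ and

$$X=\frac1M\sum_{j\ge1}\frac{(-1)^{j+1}}{j^4}\,\Gamma(5,jq_*).$$

This equals $0.84$, $0.50$ and $0.16$ at $q_*=3.0$, $4.80$ and $7.25$.

For $x\gg1$, the RTA rate of Ref. [10] reduces to $2\Gamma_\varphi x^2K_1(x)/9\zeta(3)$, where $K_1$ is a modified Bessel function. This is also the large-$x$ number average of Eq. (4), which checks our normalization. Integrating it over time gives Eq. (8).

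For the example $K=10^{10}$ and $x=28$, use $\min(1,\tau)\le\tau$ below $q=8$ and $\min(1,\tau)\le1$ above. The product of $W$ and the logarithm in Eq. (S14) is at most $e^{-q-s}$. Also,

$$\Gamma(3/2,\omega)\le\sqrt\omega\,e^{-\omega}\left(1+\frac1{2\omega}\right),$$

with $\omega\ge24.5$ for $q\le8$. Hence

$$M\varpi\le\frac{2Kx}{3}\,\frac{50}{49}\int_0^8dq\,q^3e^{-q-196/q}+\Gamma(5,8).$$

By convexity, $q+196/q\ge32.5+\frac{33}{16}(8-q)$, so the integral is at most $512\cdot\frac{16}{33}e^{-32.5}$. The first term is then below $0.364$. The second is $7128e^{-8}<2.392$. Since $M>22.72$, we obtain $\varpi<0.122$.

## S4. Energy gain of the background

Here the scalars are kept as dynamical particles. Momenta and $x$ are measured in units of the standard neutrino temperature, which scales as $1/a$. Initially $f=f_{\rm FD}=(e^q+1)^{-1}$ and $F=0$. Define

$$n=\int dP\,P^2F,\qquad E=6\int dq\,q^3f+\int dP\,P^2\varepsilon F,\qquad \mathcal T=\int dP\,\frac{P^2F}{\varepsilon}.$$

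By Eq. (S2), $\mathcal T=\iint dq\,dq'\,F$. Equation (S4) and $\partial\varepsilon/\partial x=x/\varepsilon$ give

$$3\int dq\,q^2f+n={\rm const},\qquad\frac{dE}{dx}=x\mathcal T,\qquad\frac{dn}{dx}=Kx^2\iint dq\,dq'\,J.$$

Equation (S3) can be written as $J=ff'-F+F(f+f')$, so $J\ge ff'-F$. By the definition of $d$, we have $f\ge(1-d)f_{\rm FD}$. It follows that

$$x\mathcal T\ge(1-d)^2\,x\mathcal R(x)-\frac1{Kx}\frac{dn}{dx},\qquad\mathcal R(x)=\iint dq\,dq'\,f_{\rm FD}f_{\rm FD}'.\tag{S15}$$

Number conservation gives $n\le\frac92\zeta(3)\,d$.

Dropping the kinematic constraint shows that $\mathcal R\le(\ln2)^2$. Performing the $x$ integral first gives the sum rule

$$\int_0^\infty dx\,x\mathcal R=2\left(\int_0^\infty dq\,qf_{\rm FD}\right)^2=\frac{\pi^4}{72}.$$

Multiply Eq. (S15) by $\min(1,2x)$ and integrate over $x$. Since $\mathcal T\ge0$, the left side is at most the total energy gain $\Delta E$. The weight reduces the sum rule by at most $(\ln2)^2/24$. Integration by parts, with $n(0)=0$, bounds the last term:

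$$\int_0^\infty dx\,\min(2,1/x)\frac{dn}{dx}=\int_{1/2}^\infty dx\,\frac n{x^2}\le9\zeta(3)\,d .$$

Therefore

$$\Delta E\ge(1-d)^2\left[\frac{\pi^4}{72}-\frac{(\ln2)^2}{24}\right]-\frac{9\zeta(3)\,d}{K}.$$

One standard neutrino species contributes $7\pi^4/60$ to $E$. Dividing by this value gives the coefficients $0.1173$ and $0.952$, which proves Eq. (14).
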